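\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}\newcommand{\Q}{\mathbb{Q}}\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\km}{\mathfrak{m}}\newcommand{\kD}{\mathfrak{D}}
\newcommand{\eps}{\epsilon}\newcommand{\vphi}{\varphi}
\newcommand{\ol}{\overline}\newcommand{\wt}{\widetilde}
\newcommand{\tx}{\langle x\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\infdec}{^{\langle-\infty\rangle}}
\DeclareMathOperator{\UNil}{UNil}\DeclareMathOperator{\Arf}{Arf}
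\DeclareMathOperator{\AS}{AS}\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\incl}{incl}

\begin{document}

\title{Reduction and calculation of UNil for all finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a finite group with Sylow 2-subgroup $S$. We show that Cappell's groups $\UNil_*(\Z[F];\Z[F],\Z[F])$ are induced from $S$ if and only if $S$ is normal, and that they are then the $F/S$-coinvariants of the groups for $S$. Khan had proved this reduction for $S$ normal and abelian. We go on to calculate the groups for every finite $F$. They vanish in dimensions divisible by four, and in the other dimensions they are determined by the 2-adic representations of $F$. The method is an arithmetic exact sequence involving Witt groups of 2-adic Tate algebras.
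\end{abstract}

\maketitle

\section{Introduction}

Khan \cite[Theorem 1.1]{Kh1} expressed the $\UNil$-groups of a finite group through those of its Sylow 2-subgroup, provided that this subgroup is normal and abelian. Our first theorem gives the exact range of that reduction. Group rings have the involution $g\mapsto g^{-1}$, and we write $\UNil_n(R):=\UNil_n\infdec(R;R,R)$. These groups are 4-periodic in $n$.

\begin{thm}\label{Thm_Reduction}
Let $F$ be a finite group and $S$ a Sylow 2-subgroup.
\begin{enumerate}
\item If $S$ is normal, then for every $n\in\Z$ the inclusion induces an isomorphism
\[
\incl_*:\UNil_n(\Z[S])_{F/S}\longrightarrow\UNil_n(\Z[F]).
\]
\item If $S$ is not normal, then $\incl_*:\UNil_3(\Z[S])\to\UNil_3(\Z[F])$ is not surjective.
\end{enumerate}
\end{thm}

Our second and principal theorem calculates the groups, with no hypothesis on $F$. To state it, fix a finite unramified extension $K$ of the 2-adic field $\Q_2$ such that $K$ contains the roots of unity of odd order dividing $|F|$ and $K[F]$ is a product of matrix rings over fields. Every unramified extension of sufficiently divisible degree will do. Let $\cO$ be its ring of integers and $k$ its residue field. Characters take values in $\ol K$, and $\ol\chi(g):=\chi(g^{-1})$.

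An irreducible character $\chi$ is \textbf{quaternionic} if its Frobenius--Schur indicator is $-1$. We call $\chi$ \textbf{skew} if it is quaternionic, or if $\ol\chi\neq\chi$ and some automorphism fixing all roots of unity of odd order carries $\chi$ to $\ol\chi$. A \textbf{symplectic lattice} is an $\cO[F]$-lattice $M$ with an invariant alternating $\cO$-valued form of nonzero determinant. It lies in its dual $M^\#$, and it is \textbf{unimodular} if $M=M^\#$. An element of $F$ is \textbf{real} if it is conjugate to its inverse. Let $r(F)$ be the number of conjugacy classes of real elements $g$ of odd order such that, for every symplectic lattice $M$, the value at $g$ of the Brauer character of $M^\#/M$ is divisible by $2$. Finally, $G^\infty$ denotes a countably infinite direct sum of copies of $G$.

\begin{thm}\label{Thm_Calculation}
Let $F$ be any finite group.
\begin{enumerate}
\item[(0)] $\UNil_0(\Z[F])=0$.
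\item[(1)] $\UNil_1(\Z[F])=0$ if and only if $F$ has no skew character. The group is isomorphic to $(\Z/4)^\infty\oplus(\Z/2)^\infty$ if
\begin{enumerate}
\item[$(*)$] some quaternionic character $\chi$ with $\sqrt{-1}\notin K(\chi)$ occurs with odd multiplicity in a unimodular symplectic lattice.
\end{enumerate}
In all remaining cases it is isomorphic to $(\Z/2)^\infty$.
\item[(2)] $\UNil_2(\Z[F])$ is detected by the Arf invariants attached to the self-dual simple $k[F]$-modules. It is free of rank $r(F)$ over the algebra $\F_2[V_p\mid p\text{ an odd prime}]$ of odd Verschiebung operators.
\item[(3)] $\UNil_3(\Z[F])\cong(\Z/4)^\infty\oplus(\Z/2)^\infty$.
\end{enumerate}
\end{thm}

Both $r(F)$ and condition $(*)$ are read off from a single finite matrix over $\F_2$; see Section \ref{Sec_All}.

\begin{cor}\label{Cor_TwoGroups}
Let $P$ be a finite 2-group. Then $\UNil_n(\Z)\to\UNil_n(\Z[P])$ is an isomorphism for $n$ even, and
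\[
\UNil_1(\Z[P])\cong\begin{cases}
0&\text{if all complex representations of $P$ are defined over $\mathbb{R}$,}\\
(\Z/4)^\infty\oplus(\Z/2)^\infty&\text{if $P$ has a quaternionic character,}\\
(\Z/2)^\infty&\text{otherwise.}
\end{cases}
\]
\end{cor}

\begin{rem}
We obtain more than isomorphism types. For $n$ even, Theorem \ref{Thm_Sequence} provides a natural exact sequence
\[
0\to\UNil_n(\Z[F])\to\UNil_n(\F_2[F]/\mathrm{rad})\xrightarrow{\ \Psi\ }\frac{L_n(\Q_2[F]\tx)}{L_n(\Q_2[F])}\to\UNil_{n-1}(\Z[F])\to0,
\]
where $\Q_2[F]\tx$ is the ring of power series whose coefficients tend to zero. Elements of the third term are classified by discriminants and Clifford invariants (Propositions \ref{Prop_Unramified} and \ref{Prop_Invariants}), and Theorem \ref{Thm_Matrix} gives a formula for $\Psi$.
\end{rem}

\subsection{Background}

Cappell \cite{Ca} introduced the $\UNil$-groups as the obstruction groups for splitting a homotopy equivalence along a hypersurface. Farrell \cite{Fa} proved that $4\UNil_*(R)=0$. The groups $\UNil_*(\Z)$ were determined by Connolly--Ko\'zniewski \cite{CK}, Connolly--Ranicki \cite{CR}, Connolly--Davis \cite{CD} and Banagl--Ranicki \cite{BR}. The abstract isomorphism in Theorem \ref{Thm_Calculation}(3) already follows from these works; what is new in that dimension is the presentation by the sequence above.

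The closest earlier results are Khan's. Besides the reduction theorem of \cite{Kh1}, he proved in \cite{Kh2} that $\UNil_n(\Z[F])$ is $0,0,\UNil_2(\Z)$ for $n=0,1,2$ when $F$ has a normal Sylow 2-subgroup of exponent two, and he calculated $\UNil_3(\Z[C_2])$. For other abelian 2-groups, and for dihedral, semidihedral and quaternion groups, \cite{Kh1} gives Mayer--Vietoris sequences in which some terms are left undetermined.

Our strategy is modelled on the calculation of $L_*(\Z[F])$ by arithmetic squares, due to Wall \cite{W6} and, for projective decorations, to Hambleton--Madsen \cite{HM}. The difference from \cite{Kh1} is that we complete the whole polynomial ring, and not only its coefficients. The same completion is used in algebraic $K$-theory in \cite{CPT}. Other borrowed ideas are credited where they occur.

\subsection{Decorations and correspondences}

The symbol $L_n$ means projective quadratic $L$-theory. The variable $x$ is fixed by the involution, and
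\[
NL_n(R):=\Ker\big(L_n(R[x])\xrightarrow{x\mapsto0}L_n(R)\big).
\]
The \textbf{Verschiebung} $V_m$ is induced by $x\mapsto x^m$. The Connolly--Ranicki theorem \cite[Theorem A]{CR} gives a natural isomorphism $\UNil_n(R)\cong NL_n\infdec(R)$; see \cite[\S1]{Kh1} for the decorations. If $R$ is semisimple, or is a $\Z$- or $\Z_2$-order in a semisimple algebra, then $NK_i(R)=0$ for $i<0$ \cite[Chapter XII]{Ba}. For these rings the Rothenberg sequences therefore identify
\[
\UNil_n(R)=NL_n\infdec(R)=NL_n(R).
\]
In particular our results also hold with the projective decoration. For $n$ even we put $\eps:=(-1)^{n/2}$, so that $L_n$ is the Witt group of $\eps$-quadratic forms.

\subsection{Tools}

We use the following known results.
\begin{enumerate}
\item[(T1)] \cite[\S\S3.2, 3.6, 6.3]{RaE}. Let $R\to R'$ be a map of rings with involution. Let $\Sigma$ be a multiplicative set of elements which are central, self-conjugate non-zero-divisors in both rings, with $R/s\cong R'/s$ for all $s\in\Sigma$. There is a natural exact sequence
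\[
\cdots\to L_n(R)\to L_n(R')\oplus L_n^X(\Sigma^{-1}R)\to L_n^{X'}(\Sigma^{-1}R')\to L_{n-1}(R)\to\cdots,
\]
where $X$ and $X'$ are the images of $K_0(R)$ and $K_0(R')$.
\item[(T2)] If $R$ is complete with respect to an involution-invariant ideal $I$, then $L_*(R)\cong L_*(R/I)$. This is \cite[Theorem 6]{W3} together with $K_0(R)\cong K_0(R/I)$.
\item[(T3)] The groups $L_*$ are additive and invariant under hermitian Morita equivalence. For semisimple rings they vanish in odd dimensions \cite{RaS}.
\item[(T4)] \cite[\S\S2, 4]{Kh1}. For a $\Z$-order $R$ with involution, $NL_*(R)\cong NL_*(\Z_2\otimes R)$. If $S$ is normal in a finite group $F$ and $NL_n(\Z[H\cap S])\to NL_n(\Z[H])$ is bijective for each 2-hyperelementary $H\leq F$, then $NL_n(\Z[S])_{F/S}\to NL_n(\Z[F])$ is bijective.
\item[(T5)] \cite{Sc}. Let $E$ be a field of characteristic zero, and $I^mE$ the powers of the fundamental ideal of the Witt ring $W(E)$. A class in $W(E(x))$ whose second residues vanish at all monic irreducible polynomials comes from $W(E)$ (Milnor). A hermitian form over a quadratic extension of $E$ is determined by its trace form (Jacobson). If $E$ is finite over $\Q_2$, then $I^3E=0$ and $I^2E$ has order two.
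\end{enumerate}
Standard facts on differents, norms and conductors of local fields are taken from \cite{Se}.

\subsection{Motivation}

The group $\UNil_*(\Z[F])$ is the summand of $L_*\infdec(\Z[F\times D_\infty])$ which is not assembled from finite subgroups. It is therefore one of the inputs to any calculation based on the Farrell--Jones conjecture \cite{FJ}, and our results supply this input for all the groups $F\times D_\infty$. We do not treat the twisted bimodules arising from other extensions of $D_\infty$ by $F$, nor the decorations $h$ and $s$.

\subsection{Outline of proof}

Section \ref{Sec_Sequence} constructs the exact sequence, for any 2-adic order with involution. Section \ref{Sec_Tate} describes its third term, and Section \ref{Sec_Arf} computes $\Psi$ from composition factors of lattices. Theorem \ref{Thm_Reduction} is proved in Section \ref{Sec_Normal}, Theorem \ref{Thm_Calculation} in Section \ref{Sec_All}, and the corollary in Section \ref{Sec_Examples}.

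\section{Localization and completion for $NL$}\label{Sec_Sequence}

Here we derive the exact sequence (Theorem \ref{Thm_Sequence}) and show that its third term embeds under unramified extension of scalars (Proposition \ref{Prop_Unramified}).

\begin{defn}
Let $A$ be a finite-dimensional semisimple $\Q_2$-algebra with a $\Q_2$-linear involution. Let $\Lambda\subset A$ be an invariant $\Z_2$-order, with Jacobson radical $J$. Write $\Lambda\tx$ for the 2-adic completion of $\Lambda[x]$. The \textbf{Tate algebra} is $A\tx:=\Lambda\tx[\frac12]$. Using evaluation at $x=0$, define
\[
NW_n(A):=\Ker\big(L_n(A\tx)\to L_n(A)\big),\qquad
\wt L_n(\Lambda\tx):=\Ker\big(L_n(\Lambda\tx)\to L_n(\Lambda)\big).
\]
The rings $\Lambda$ and $\Lambda\tx$ are $J$-adically complete. So (T2) yields a map
\[
\Psi:NL_n(\Lambda/J)\cong\wt L_n(\Lambda\tx)\longrightarrow NW_n(A).
\]
\end{defn}

\begin{thm}\label{Thm_Sequence}
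For $n$ even there is an exact sequence, natural in $\Lambda$:
\[
0\to NL_n(\Lambda)\to NL_n(\Lambda/J)\xrightarrow{\ \Psi\ }NW_n(A)\to NL_{n-1}(\Lambda)\to0 .
\]
\end{thm}

For naturality, the second term is to be read as $\wt L_n(\Lambda\tx)$. We need three lemmas. The first is a form of Karoubi's theorem \cite{Oj}; its case $c=\frac12$ appears in \cite[\S2]{Kh1}.

\begin{lem}\label{Lem_Karoubi}
If a ring $R$ with involution has a central element $c$ with $c+\ol c=1$, then $NL_*\infdec(R)=0$.
\end{lem}

\begin{proof}
Quadratic and hermitian forms over $R[x]$ coincide, since $\lambda\mapsto c\lambda$ inverts symmetrization. There is a series $f\in1+t\Z[c][[t]]$ with $f\ol f=(1+t)^{-1}$. Indeed, if $f\ol f-(1+t)^{-1}$ begins with $et^j$, then $e=\ol e$, and replacing $f$ by $f-cet^j$ removes that term.

By Higman linearization \cite[Lemma 4.2]{Ra4}, a class in $NL^h_{2m}(R)$ is represented by a form $\lambda_0(1+x\nu)$. Here $\lambda_0$ is a nonsingular form over $R$, and $\nu$ is nilpotent and self-adjoint for $\lambda_0$. The adjoint of $f(x\nu)$ is $\ol f(x\nu)$, so $f(x\nu)$ is an isometry from $\lambda_0$ to $\lambda_0(1+x\nu)$. Hence $NL^h_{2m}(R)=0$. The same applies to the group rings $R[\Z^j]$. By the Shaneson--Ranicki splitting \cite{Ra2}, $NL_n^{\langle1-j\rangle}(R)$ is a summand of $NL^h_{n+j}(R[\Z^j])$. It therefore vanishes whenever $n+j$ is even, and so does the colimit over $j$.
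\end{proof}

For a finite field $k$ of characteristic two, define the \textbf{Artin--Schreier group}
\[
\AS(k):=xk[x]/\{f^2+f\mid f\in xk[x]\}=\bigoplus_{d\text{ odd}}k\,x^d .
\]
The next lemma is known in substance; compare \cite{CK,CR,CD} and \cite[\S5]{Kh1}.

\begin{lem}\label{Lem_FiniteField}
Let $R$ be a finite semisimple $\F_2$-algebra with involution. Then $NL_n(R)=0$ for $n$ odd. For $n$ even, Arf invariants give $NL_n(R)\cong\bigoplus_i\AS(k_i)$, summed over the invariant simple factors of $R$ on whose centre $k_i$ the involution is trivial.
\end{lem}

\begin{proof}
Lemma \ref{Lem_Karoubi} disposes of the other invariant factors and of the pairs of factors which are interchanged. By (T3) we may assume $R=k$, with the identity involution.

Let $n$ be even. The map $L_n(k[x])\to L_n(k(x))$ is injective, because a lagrangian over $k(x)$ meets a $k[x]$-lattice in a summand. Forms over the global field $k(x)$ are classified by rank, Arf invariant and Clifford algebra \cite{Ar}. The Clifford algebra of a nonsingular form over $k[x]$ is unramified except at one place, so it splits by reciprocity. Since $k[x]$ is integrally closed, $\AS(k)$ embeds in $k(x)/\{f^2+f\}$. Thus $\Arf:NL_n(k)\to\AS(k)$ is injective. The forms $X^2+XY+aY^2$ show that it is surjective.

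Let $n$ be odd. A class in $L_n(k[x])$ is represented by two lagrangians in the hyperbolic form on $k[x]^m\oplus(k[x]^m)^*$, the first being $k[x]^m$. The class is unchanged if the second lagrangian is moved by $GL_m$, or by interchanging the basis vectors of a hyperbolic plane. These moves take any unimodular isotropic vector $(v,w)$ to the first basis vector. To see this, arrange that $v=(v_1,0,\dots,0)$ with $v_1\ne0$, so that $w_1=0$. Then arrange that $w=(0,w_2,0,\dots,0)$, interchange in the second plane, and apply $GL_m$ again. By induction on $m$ the two lagrangians can be made equal.
\end{proof}

Let $\Sigma$ be the set of monic polynomials in $\Z_2[x]$, and let $\cQ$ be the fraction field of $\Q_2\tx$. By Weierstrass preparation, $\Sigma^{-1}A\tx=A\otimes\cQ$, and $A[x]/s\cong A\tx/s$ for $s\in\Sigma$.

\begin{lem}\label{Lem_Tate}
Finitely generated projective modules over $A[x]$ and over $A\tx$ are extended from $A$. For $n$ odd, $L_n(A\tx)=0$. For $n$ even, the map $L_n(A\tx)\to L_n(A\otimes\cQ)$ is injective and induces an isomorphism
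\[
NW_n(A)\cong\Cok\big(L_n(\Sigma^{-1}A[x])\to L_n(A\otimes\cQ)\big).
\]
\end{lem}

\begin{proof}
Let $D$ be a finite-dimensional division algebra over $\Q_2$. Up to a factor in $D^\times$, a nonzero element of $D\tx$ is integral with monic reduction, of degree $d$ say. Weierstrass division by it leaves a polynomial remainder of degree less than $d$. So $D\tx$, like $D[x]$, is a principal ideal domain, as are their localizations at $\Sigma$. This proves the first claim. It also shows that all decorations are projective in the sequence (T1) for $A[x]\to A\tx$ and $\Sigma$.

By Lemma \ref{Lem_Karoubi} we have $L_*(A[x])=L_*(A)$. The rings $A$ and $A\otimes\cQ$ are semisimple. Hence $L_n(A\tx)=0$ for $n$ odd, and for $n$ even the sequence
\[
0\to L_n(A)\to L_n(A\tx)\oplus L_n(\Sigma^{-1}A[x])\to L_n(A\otimes\cQ)\to0
\]
is exact. Evaluation at $x=\frac12$ shows that $L_n(A)\to L_n(\Sigma^{-1}A[x])$ is injective. The remaining claims follow.
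\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Sequence}]
Apply (T1) to $\Lambda[x]\to\Lambda\tx$ and the powers of $2$. Evaluation at $0$ splits off the sequence of the identity map of $\Lambda$. It also identifies $K_0(A[x])$ and $K_0(A\tx)$ with $K_0(A)$, and both decorations with the image of $K_0(\Lambda)$. By the Rothenberg sequences, the kernels of evaluation are therefore unchanged on passing to projective decorations. Since $NL_*(A)=0$, what remains is an exact sequence
\[
\cdots\to NW_{n+1}(A)\to NL_n(\Lambda)\to\wt L_n(\Lambda\tx)\to NW_n(A)\to NL_{n-1}(\Lambda)\to\cdots .
\]
In odd dimensions, $\wt L_*(\Lambda\tx)$ and $NW_*(A)$ vanish by Lemmas \ref{Lem_FiniteField} and \ref{Lem_Tate}.
\end{proof}

\begin{prop}\label{Prop_Unramified}
Let $K/\Q_2$ be finite and unramified, with the identity involution. For $n$ even, $NW_n(A)\to NW_n(K\otimes A)$ is injective.
\end{prop}

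\begin{proof}
Working up a tower, we may assume that $A$ is an algebra with $K_1$-linear involution over an unramified field $K_1$, and extend scalars along an unramified extension $K_2/K_1$ of odd degree or of degree two. In odd degree, some Scharlau transfer takes $\langle1\rangle$ to the Witt class $\langle1\rangle$ \cite{Sc}, and this transfer is a left inverse.

Suppose $K_2=K_1(\sqrt d)$, with Galois automorphism $\sigma$. Let $A'$ be $K_2\otimes_{K_1}A$ with the involution that acts by $\sigma$ on $K_2$. It has an invariant order $\Lambda'$ containing the integers of $K_2$, among which is an element of trace one. Lemma \ref{Lem_Karoubi} applies to $\Lambda'$ and to its semisimple quotient. So $NW_n(A')=0$ by Theorem \ref{Thm_Sequence}.

Let $z\in NW_n(A)$ become zero over $K_2$, and represent its image over $A\otimes\cQ$ by an anisotropic form $(M,h)$. We use a standard argument; compare \cite{BST}. The form $K_2\otimes_{K_1}M$ has a lagrangian $N$. The intersection $N\cap\sigma N$ is extended from a totally isotropic submodule of $M$, so it is zero. Counting dimensions, $K_2\otimes_{K_1}M=N\oplus\sigma N$. The endomorphism equal to $\sqrt d$ on $N$ and to $-\sqrt d$ on $\sigma N$ commutes with $\sigma$, is skew-adjoint, and has square $d$. It makes $M$ a module over $A'\otimes\cQ$, and $h$ the trace of a nonsingular $\eps$-hermitian form $h'$ over that ring.

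Since $NW_n(A')=0$, Lemma \ref{Lem_Tate} shows that $[h']$ comes from $\Sigma^{-1}A'[x]$. Taking traces, $[h]$ comes from $\Sigma^{-1}A[x]$. By the same lemma, $z=0$.
\end{proof}

\section{Witt groups of Tate algebras}\label{Sec_Tate}

Every 2-adic division algebra is split by an unramified extension. So Proposition \ref{Prop_Unramified} reduces the detection of elements of $NW_n(A)$ to the case of fields, which we now treat. A field whose involution is nontrivial and unramified has $NW_*=0$, by the argument just given for $A'$.

Let $E$ be a finite extension of $\Q_2$ with an involution, and let $E_0$ be the fixed field. Assume that $E=E_0$ or that $E/E_0$ is ramified. We write $\cO_E$, $\km_E$, $\pi$ and $v$ for the integers, the maximal ideal, a uniformizer and the normalized valuation of $E$. Let $\cE$ be the fraction field of $E\tx$. We have
\[
E\tx^\times=E^\times\times U_E,\qquad U_E:=1+x\,\km_E\cO_E\tx .
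\]
The \textbf{discriminant} of a class $z\in NW_0(E)$ with Gram matrix $H(x)$ is
\[
\disc z:=\det H(x)/\det H(0)\in U_{E_0}/\{u\ol u\mid u\in U_E\}.
\]
This is a homomorphism. Since $H(0)$ is hyperbolic, $z$ has even rank and $\disc z$ represents its signed determinant. Write $\pf u:=\langle1,-u\rangle$ and $\pf{u,u'}:=\pf u\otimes\pf{u'}$. For $u\in U_{E_0}$, the form $\pf u$ lies in $NW_0(E)$ and has discriminant $u$.

\begin{prop}\label{Prop_Invariants}\hfill
\begin{enumerate}
\item Suppose $E=E_0$. Then $NW_2(E)=0$ and $W(E\tx)\cap I^3\cE=0$. Elements of $NW_0(E)$ are classified by their discriminant and their Clifford invariant over $\cE$, and $2z=\pf{-1,\disc z}$ for every $z\in NW_0(E)$.
\item Suppose $E=E_0(\sqrt d)\neq E_0$. Then $\disc$ is an isomorphism. The map $\frac12\Tr:NW_0(E)\to NW_0(E_0)$ is injective and sends $z$ to $\pf{d,\disc z}$.
\end{enumerate}
\end{prop}

\begin{proof}
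(1) Nonsingular alternating forms over a principal ideal domain are hyperbolic, so $NW_2(E)=0$.

Let $q\in W(E\tx)\cap I^3\cE$. Elements of $1+4\pi\cO_E\tx$ are squares. With Weierstrass preparation, this shows that each square class of $\cE$ contains a polynomial. So $q$ lifts to some $q_0\in I^3E(x)$. Let $p\in E[x]$ be monic and irreducible, with root $\xi\in E_p:=E[x]/p$. If $\xi$ is integral, then $p$ is a prime of $E\tx$ with the same residue field. In that case the second residue of $q_0$ at $p$ is that of $q$, which is zero.

Suppose $\xi$ is not integral. The residue of $q_0$ lies in $I^2E_p=\{0,\nu_p\}$, where $\nu_p=\pf{d_p,\pi_p}$, the extension $E_p(\sqrt{d_p})$ is unramified, and $\pi_p$ is a uniformizer. Consider
\[
\omega_p:=\Tr_{E_p/E}\big(\nu_p\otimes\pf{1-x/\xi}\big)\in W(E(x)).
\]
Before the trace is taken, the only nonzero residue on the affine line is at $x=\xi$. The completion of $E_p(x)$ there is the completion of $E(x)$ at $p$. Hence $\omega_p$ has residue $\nu_p$ at $p$, and residue zero at all other polynomials. On the other hand, $1-x/\xi\in U_{E_p}$ is a norm from $E_p(\sqrt{d_p})\tx$, by successive approximation using the surjectivity of the trace on residue fields. So $\omega_p$ vanishes in $W(\cE)$.

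After subtracting finitely many $\omega_p$ from $q_0$, Milnor's theorem shows that $q$ comes from $W(E)$. Now $\cE\subset E((x))$, and the specialization $W(E((x)))\to W(E)$ is a ring homomorphism which preserves the fundamental ideal and is the identity on $W(E)$. Thus $q\in I^3E=0$.

The classification follows from Merkurjev's theorem \cite{Me} that the Clifford invariant on $I^2$ has kernel $I^3$. Finally $z-\pf{\disc z}\in I^2\cE$, so twice this class lies in $I^3\cE$ and vanishes.

(2) Diagonalize $z$ over $\cE$ as $\langle a_1,\dots,a_{2m}\rangle$. Its image under $\frac12\Tr$ is $\pf d\otimes\langle a_1,\dots,a_{2m}\rangle$. This is congruent to $\pf{d,\disc z}$ modulo $I^3$, and hence equal to it by (1). The trace map is injective by Jacobson's theorem and Lemma \ref{Lem_Tate}. Therefore $\disc$ is injective, and we have seen that it is surjective.
\end{proof}

\section{Arf classes and residues}\label{Sec_Arf}

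The aim of this section is a formula for $\Psi$ (Theorem \ref{Thm_Matrix}). Let $K/\Q_2$ be finite and unramified, with integers $\cO$ and residue field $k$. Let $\Lambda$ be an $\cO$-order with $\cO$-linear involution in a semisimple $K$-algebra $A$, and assume that $\Lambda/J$ is a product of matrix rings over $k$. Fix an even integer $n$.

\subsection{Arf classes}

A form $h$ on a right $\Lambda$-module $N$ is \textbf{invariant} if $h(v\lambda,w)=h(v,w\ol\lambda)$. Suppose $N$ is a finite-dimensional space over $k$, or over a finite extension $E$ of $K$ with $K$-linear involution, on which $\Lambda$ acts linearly. Suppose also that $h$ is invariant, nonsingular and $\eps$-hermitian. Tensoring with $(N,h)$ over $\Lambda$ sends a class $z\in\wt L_n(\Lambda\tx)$ to a class $N\otimes z$ in $NL_0(k)$, respectively in $NW_0(E)$.

Let $\Phi$ be the set of self-dual simple right $\Lambda$-modules. Each has a nonsingular invariant bilinear form, unique up to a scalar. As $k$ is perfect of characteristic two, this form is symmetric and unique up to isometry. By Lemma \ref{Lem_FiniteField}, the maps $z\mapsto\Arf(\vphi\otimes z)$ for $\vphi\in\Phi$ identify
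\[
NL_n(\Lambda/J)=\wt L_n(\Lambda\tx)=\F_2[\Phi]\otimes\AS(k).
\]
The \textbf{Arf class} $\alpha_\vphi(a)$ is the element corresponding to $\vphi\otimes a$. We write $[N:\vphi]$ for composition multiplicities.

\begin{lem}\label{Lem_Devissage}
If $N$ is a $k$-space as above, then $\Arf(N\otimes\alpha_\vphi(a))=[N:\vphi]\,a$.
\end{lem}

\begin{proof}
A totally isotropic submodule $N'\subset N$ gives a sublagrangian of the tensor product, so $N\otimes z=(N'^\perp/N')\otimes z$. Since $N/N'^\perp$ is dual to $N'$, the parity of the multiplicity of $\vphi$ is unchanged. If there is no nonzero $N'$, then $N$ is an orthogonal sum of simple modules, and the formula holds by definition.
\end{proof}

Now let $E/K$ be finite and totally ramified, with a $K$-linear involution. For $\beta\in E^\times$ and $a\in x\cO_{E_0}\tx$ put
\[
H(\beta,a):=\begin{pmatrix}\beta+\ol\beta&\beta\\ \ol\beta&a(\beta+\ol\beta)\end{pmatrix},\qquad
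c(\beta):=\frac{(\beta+\ol\beta)^2}{\beta\ol\beta}.
\]
We have $\ol\beta/\beta\equiv1\pmod\pi$, so $c(\beta)\in\km_{E_0}$. Thus $H(\beta,a)$ defines a class in $NW_0(E)$, of discriminant $1-c(\beta)a$.

Let $(V,h)$ be an $E$-space with $\Lambda$-action and form as above. For an $\cO_E$-lattice $M\subset V$, let $M^h$ be its dual with respect to $h$. Choose a $\Lambda$-stable $M$ with
\[
\pi M^h\subset M\subset M^h,\qquad\text{and put}\quad N_0:=M/\pi M^h,\quad N_1:=M^h/M .
\]
Any $\Lambda$-stable lattice maximal subject to $M\subset M^h$ has this property. For if $\pi^jM^h\subset M$ with $j\geq2$, then $h$ is still integral on $M+\pi^{j-1}M^h$.

\begin{lem}\label{Lem_Hereditary}
The class of $H(\beta,a)$ depends only on $j:=v(\beta)\bmod2$ and on the image of $a$ in $\AS(k)$. It defines homomorphisms $t_j:\AS(k)\to NW_0(E)$ for $j\in\Z/2$, and
\[
V\otimes\alpha_\vphi(a)=[N_0:\vphi]\,t_0(a)+[N_1:\vphi]\,t_1(a).
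\]
\end{lem}

\begin{proof}
Let $\Gamma$ be the ring of $E$-endomorphisms of $V$, acting on the right, which preserve $M$ and $M^h$. It is a hereditary order, stable under taking adjoints, and $\Lambda\to\Gamma$ respects the involutions. Its semisimple quotient is $\End_k(N_0)\times\End_k(N_1)$. The reductions of $h$ and $\pi h$ are nonsingular invariant symmetric forms on $N_0$ and $N_1$. By Lemma \ref{Lem_Devissage}, the image of $\alpha_\vphi(a)$ in $\wt L_n(\Gamma\tx)$ is the sum of the $[N_j:\vphi]\,\alpha_{N_j}(a)$ over the nonzero $N_j$.

Suppose $N_j\neq0$, where $j\in\{0,1\}$. Let $P$ be the projective left $\Gamma$-module with $N_j\otimes_\Gamma P=k$ and $N_{1-j}\otimes_\Gamma P=0$. Its dual has the same property, so there is an isomorphism $f:P\to P^*$. Consider the $\eps$-quadratic form
\[
\psi:=\begin{pmatrix}f&f\\0&af\end{pmatrix}\quad\text{on }(P\oplus P)\tx .
\]
The form $N_j\otimes\psi$ is a nonzero multiple of $X^2+XY+aY^2$. So $\psi$ is nonsingular modulo the radical of $\Gamma$, and hence nonsingular. It has a lagrangian at $x=0$, and it represents $\alpha_{N_j}(a)$.

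The space $V\otimes_\Gamma P$ is a line, with the sesquilinear form $h\otimes f$. The lattices $M\otimes P\subset M^h\otimes P$ are dual to each other for this form, and their quotient $N_1\otimes P$ has length $j$. So the value $\beta$ of the form on a generator of $M\otimes P$ has valuation $j$. Symmetrizing $h\otimes\psi$, we find
\[
V\otimes\alpha_{N_j}(a)=[H(\beta,a)].
\]
We may multiply $f$ by any unit of $\cO_E$, and the basis vector by any power of $\pi$. So this equation holds for every $\beta$ with $v(\beta)\equiv j$. Its left side is a homomorphism on $\AS(k)$.

There are pairs $(V,M)$ with both $N_j$ nonzero: take $\Lambda=\cO$ and a sum of two suitably scaled hyperbolic planes. This proves the claims about $t_0$ and $t_1$, and the formula follows.
\end{proof}

When $E\neq E_0$, put $\delta:=v(\pi-\ol\pi)\geq2$. This is the exponent of the different of $E/E_0$, and also that of its conductor.

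\begin{lem}\label{Lem_tj}\hfill
\begin{enumerate}
\item If $E=E_0$, then $(a,a')\mapsto t_0(a)+t_1(a')$ is injective, and $\disc t_j(a)=1-4a$.
\item If $E\neq E_0$, then $t_\delta=0$ and $t_{\delta+1}$ is injective. We have $\disc t_{\delta+1}(a)=1-ca$, where $c$ generates $\km_{E_0}^{\delta-1}$ and is both the norm and the trace of an element $\gamma\in\km_E$. If $\delta=2$, then $t_1$ is bijective.
\item Suppose that $E=E_0$, and that $E(\sqrt{-1})/E$ is a ramified quadratic extension with $\delta=2$. Then $2NW_0(E)=\{t_0(a)+t_1(a)\mid a\in\AS(k)\}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $0\ne a\in\AS(k)$, then $y^2+y=a$ defines a quadratic extension of $k(x)$. By Chebotarev's theorem there is a point $\xi$ in a finite extension $k'$ of $k$ such that $a(\xi)$ is not of the form $y^2+y$ in $k'$. Lift $\xi$ to an integer of the unramified extension $K'/K$ with residue field $k'$. Evaluation at $\xi$ maps $NW_0(E)$ to the Witt group of the field $K'\otimes_KE$.

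(1) Here $H(\beta,a)\cong\langle2\beta\rangle\otimes\pf{1-4a}$. At a point of the above kind, $\pf{1-4a}$ evaluates to the norm form $\nu$ of the unramified quadratic extension, and any $\pf{1-4a'}$ evaluates to $0$ or $\nu$. So if $(a,a')\neq(0,0)$, some evaluation of $t_0(a)+t_1(a')$ is a scalar multiple of $\nu$ or of $\nu\perp\pi\nu$. Both are anisotropic.

(2) The element $\beta=\pi-\ol\pi$ has valuation $\delta$ and trace zero, so $H(\beta,a)$ is hyperbolic. For $\beta=\pi(\pi-\ol\pi)$ we get $c:=c(\beta)=-(\pi-\ol\pi)^2/\pi\ol\pi$, which generates $\km_{E_0}^{\delta-1}$. The element $\gamma:=1+\beta/\ol\beta$ has norm and trace $c$.

The conductor is unchanged by extension to $K'$. So the norm residue character, applied to $1-cy$, defines a nontrivial additive character of $y\in k'$. It vanishes on all $y^2+y$, since $1+c(y+y^2)$ is the norm of $1+y\gamma$. These elements form a subgroup of index two, which is therefore the kernel. Hence $1-ca(\xi)$ is not a norm, and $t_{\delta+1}(a)\neq0$. If $\delta=2$, then every element of $U_{E_0}$ has the form $1-ca$, and surjectivity follows from Proposition \ref{Prop_Invariants}(2).

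(3) Give $E':=E(\sqrt{-1})$ its nontrivial involution over $E$, and use primes for the associated objects. By Proposition \ref{Prop_Invariants} and part (2), $2NW_0(E)$ is the image of the injective map $\frac12\Tr\circ\,t_1'$. Choose $(V',h')$ and $\Gamma'$ as in the last proof, with $N_1'\neq0$, so that $t_1'(a)=V'\otimes\alpha_{N_1'}(a)$. Apply Lemma \ref{Lem_Hereditary} to the order $\Gamma'$ and the $E$-space $(V',\frac12\Tr h')$. It gives $\frac12\Tr\circ\,t_1'=m_0t_0+m_1t_1$, where $m_0+m_1$ is the multiplicity of $N_1'$ in the reduction modulo $\pi$ of a $\Gamma'$-stable lattice in $V'$. That multiplicity does not depend on the lattice, and it is $2$ because $\pi$ has valuation $2$ in $E'$. Injectivity forces $m_0=m_1=1$.
\end{proof}

\subsection{Residues}

Let $V$ be a finitely generated right $A$-module with a nonsingular invariant $\eps$-symmetric $K$-bilinear form $b$. Choose a $\Lambda$-stable lattice $M$ contained in its $b$-dual $M^\#$. The \textbf{residue} of $b$ is
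\[
\partial b:=\sum_{\vphi\in\Phi}\partial_\vphi(b)\,\vphi\in\F_2[\Phi],\qquad\partial_\vphi(b):=[M^\#/M:\vphi]\bmod2 .
\]
This is the residue map of equivariant Witt theory. The following lemma is a special case of a result of Bayer-Fluckiger and Taelman \cite[\S4]{BT}.

\begin{lem}\label{Lem_Residue}
The residue does not depend on $M$. It vanishes if and only if $M$ can be chosen with $M=M^\#$.
\end{lem}

\begin{proof}
If $M'\subset M$, then $M'^\#/M^\#$ is dual to $M/M'$. This gives independence. Now take $M$ maximal. Then $M^\#/M$ is a $k$-space, and its linking form has no nonzero totally isotropic submodule. So it is an orthogonal sum of self-dual simple modules. No two of them are isomorphic, since otherwise they would be isometric and the diagonal would be totally isotropic. So $\partial b=0$ forces $M=M^\#$. The converse is clear.
\end{proof}

Assume from now on that $A$ is a product of matrix rings over totally ramified extensions of $K$. For a simple $A$-module $V$ put $E_V:=\End_A(V)$. Let $B_\eps$ be the finite set of pairs $(V,b)$ as above with $V$ simple, taken up to isomorphism and up to scaling $b$ by self-conjugate elements of even valuation in $E_V$.

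\begin{thm}\label{Thm_Matrix}
We have $NW_n(A)\cong\bigoplus_VNW_0(E_V)$, summed over the simple modules $V$ which occur in $B_\eps$. Such a module occurs twice in $B_\eps$ if the involution of $E_V$ is trivial, and once otherwise. The residue is well defined on $B_\eps$, and there is a canonical injection
\[
t:\F_2[B_\eps]\otimes\AS(k)\longrightarrow NW_n(A)\qquad\text{with}\qquad
\Psi(\alpha_\vphi(a))=\sum_{b\in B_\eps}\partial_\vphi(b)\,t(b\otimes a).
\]
In other words, $\Psi=t\circ(\partial^*\otimes1)$, where $\partial^*$ is the transpose of $\partial:\F_2[B_\eps]\to\F_2[\Phi]$.
\end{thm}

\begin{proof}
Pairs of simple factors interchanged by the involution contribute nothing. Consider an invariant factor, with simple module $V$ and centre $E=E_V$. Its involution is adjoint to a hermitian or skew-hermitian form on $V$, unique up to a scalar. If $E\neq E_0$, multiplication by $\pi-\ol\pi$ changes the sign of the form. So if the sign $\eps$ is unavailable, then $E=E_0$, and the factor contributes $NW_2(E)=0$.

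Otherwise $E_0^\times$ acts simply transitively on the nonsingular invariant $\eps$-hermitian forms $h$ on $V$. These correspond bijectively to the forms $b$, by $b=\Tr_{E/K}h$. This gives the count of elements of $B_\eps$. Each $h$ gives a Morita isomorphism from the contribution of the factor onto $NW_0(E)$.

Let $\kD$ be the different of $E/K$, and put $j:=1+v(\kD)\bmod2$. Define $t(b\otimes a)$ to be the element which corresponds under $h$ to $t_j(a)$. Scaling $h$ by $e\in E_0^\times$ multiplies the Morita isomorphism by $\langle e\rangle$, and $\langle e\rangle t_j=t_{j+v(e)}$. So $t$ is well defined.

Take $M$ as in Lemma \ref{Lem_Hereditary}, and put $m_i:=[N_i:\vphi]$. The dual of $M$ for $b$ is $\kD^{-1}M^h$. Hence
\[
\partial_\vphi(b)\equiv m_1+v(\kD)(m_0+m_1)\equiv m_j\pmod2 .
\]
In the same way $\partial_\vphi(\Tr eh)\equiv m_{j+v(e)}$ for integral $e\in E_0^\times$. So the residue is well defined on $B_\eps$.

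If $E=E_0$, the two elements $\Tr h$ and $\Tr\pi h$ of $B_\eps$ thus correspond to $t_j$ and $t_{j+1}$, with residues $m_j$ and $m_{j+1}$. If $E\ne E_0$, then $v(\kD)\equiv\delta\pmod 2$ by transitivity of the different. So $t_j=t_{\delta+1}$ and $t_{j+1}=0$. In both cases Lemma \ref{Lem_Hereditary} gives the formula for $\Psi$, and Lemma \ref{Lem_tj} gives the injectivity of $t$.
\end{proof}

\section{Finite groups with normal Sylow 2-subgroup}\label{Sec_Normal}

We now prove the reduction theorem. Its first half needs only Lemma \ref{Lem_Karoubi} and Khan's hyperelementary reduction. Its second half uses the exact sequence. By (T4) we may pass freely between the coefficients $\Z$ and $\Z_2$.

\begin{proof}[Proof of Theorem \ref{Thm_Reduction}(1)]
Let $H=C_N\rtimes P$ be a 2-hyperelementary subgroup of $F$, with $N$ odd. Then $P=H\cap S$ is normal in $H$, so $H=C_N\times P$. As rings with involution,
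\[
\Z_2[H]=\Z_2[P]\times\prod_{d\mid N,\ d>1}(\Z_2\otimes\Z[\zeta_d])[P].
\]
For odd $d>1$ the element $1-\zeta_d$ divides $d$, so it is a 2-adic unit. The central element $c:=(1-\zeta_d)^{-1}$ satisfies $c+\ol c=1$. By Lemma \ref{Lem_Karoubi}, the projection $H\to P$ induces an isomorphism on $NL_*$, and so does its section $P\to H$. Now apply (T4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Reduction}(2)]
For a normal subgroup $N$ of $F$, the algebra $\Q_2[F/N]$ is a direct factor of $\Q_2[F]$. So $NL_3(\Z[F])\to NL_3(\Z[F/N])$ is onto, by Theorem \ref{Thm_Sequence}. We may therefore divide by the largest normal 2-subgroup, and assume that this subgroup is trivial while $S\ne1$. By the Baer--Suzuki theorem \cite[Theorem 3.8.2]{Go}, two conjugate involutions generate a subgroup which is not a 2-group. Hence $F$ contains a dihedral group $D$ of order $2p$, for some odd prime $p$.

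For a permutation representation $W$ of $F$ over $\Q_2$, with its standard form, define a homomorphism
\[
\kappa_W:NW_0(\Q_2[F])\to x\F_2[x],\qquad\disc(W\otimes z)\equiv1+2\kappa_W(z)\pmod4 .
\]
If $z$ is represented by a form $H(x)$ on an extended module $P\tx$, then $\disc(W\otimes z)$ is the determinant of $H(0)^{-1}H(x)$ acting on $W\otimes_{\Q_2[F]}P\tx$. So $\kappa_W$ depends only on the character of $W$, and it extends additively to virtual permutation characters $\xi$. For $z$ defined over a subgroup $G$, we have $\kappa_\xi(\incl_*z)=\kappa_{\xi|G}(z)$.

Since $W$ contains an invariant unimodular lattice, it sends the image of $\Psi$ into the image of $\wt L_0(\Z_2\tx)$. The classes there have discriminants $1-4a$, by Lemmas \ref{Lem_Hereditary} and \ref{Lem_tj}(1). So $\kappa_\xi$ descends to $NL_3(\Z[F])$.

The Burnside ring of $F$, localized at $2$, has an idempotent whose marks are $0$ at the 2-subgroups and $1$ at all other subgroups \cite{Dr}. Hence there are an odd integer $m$ and a virtual permutation character $\xi$ which equals $0$ on elements of 2-power order and $m$ on all others. As $\xi|S=0$, the map $\kappa_\xi$ kills the image of $NL_3(\Z[S])$. It remains to show that $\kappa_{\xi|D}\neq0$.

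Let $\rho$ be an irreducible character of $D$ of degree two. It belongs to a factor $M_2(K_1)$ of $\Q_2[D]$, where $K_1=\Q_2(\zeta_p+\zeta_p^{-1})$ is unramified. Let $e$ be the component in this factor of $(1+s)/2$, for a reflection $s\in D$. Then $e$ is a self-conjugate primitive idempotent, and $e\Q_2[D]e=K_1$ has the identity involution. Choose an integer $\lambda\in K_1$ of trace one. Let $z$ be the class of the form $\pf{1+2\lambda x}$ on two copies of $\Q_2[D]e$. For a representation $W$ with character $\chi$, the space $We$ has dimension $\langle\chi,\rho\rangle$ over $K_1$. The norm of $1+2\lambda x$ is $1+2x$ modulo $4$. Therefore
\[
\kappa_{\xi|D}(z)=\langle\xi|D,\rho\rangle\,x,\qquad\text{and}\qquad
\langle\xi|D,\rho\rangle=\frac m{2p}\sum_{i=1}^{p-1}(\zeta_p^i+\zeta_p^{-i})=-\frac mp
\]
is odd.
\end{proof}

\section{Arbitrary finite groups}\label{Sec_All}

This section proves Theorem \ref{Thm_Calculation}. Let $F$ be a finite group, and let $K$ be as in the introduction. Then $k$ is a splitting field for $F$. Each field $K(\chi)$ lies in some $K(\zeta_{2^m})$, so it is totally ramified over $K$. Thus Section \ref{Sec_Arf} applies to $\Lambda=\cO[F]$. By the proof of Theorem \ref{Thm_Matrix}, the simple $K[F]$-module containing $\chi$ occurs in $B_{-1}$ exactly when $\chi$ is skew. In that case the involution on $K(\chi)$ is trivial exactly when $\chi$ is quaternionic.

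We descend from $\cO$ to $\Z_2$, then analyse the matrix $\partial$, and then conclude.

\subsection{Galois descent}

Let $\Delta:=\Gal(K/\Q_2)$, and let $N_\Delta$ be the sum of its elements. The group $\Delta$ permutes $\Phi$ and $B_\eps$. By transport of structure, the maps of Theorem \ref{Thm_Matrix} are equivariant for the diagonal actions. By the normal basis theorem, if $Z$ is a nonzero finite $\F_2[\Delta]$-module, then $Z\otimes\AS(k)$ is a free $\F_2[\Delta]$-module of infinite rank. In particular its invariants are the image of $N_\Delta$, and they form an infinite group.

\begin{lem}\label{Lem_Descent}
Let $n$ be even. Then $NL_n(\Z_2[F])=NL_n(\cO[F])^\Delta$. The map $NL_{n-1}(\Z_2[F])\to NL_{n-1}(\cO[F])$ is injective, and its image contains the image of $N_\Delta$.
\end{lem}

\begin{proof}
Write $\Psi:X\to W$ and $\Psi':X'\to W'$ for the middle maps of Theorem \ref{Thm_Sequence}, over $\Z_2[F]$ and $\cO[F]$ respectively. Lemma \ref{Lem_FiniteField} shows that $X\to X'$ is injective, and Proposition \ref{Prop_Unramified} shows that $W\to W'$ is. Regard both maps as inclusions. The trace transfer followed by extension of scalars is $N_\Delta$. So $N_\Delta X'\subset X$ and $N_\Delta W'\subset W$.

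The modules $X'=\F_2[\Phi]\otimes\AS(k)$ and $\Psi'X'\cong\Img\partial^*\otimes\AS(k)$ are free over $\F_2[\Delta]$. Hence $X=X'^\Delta$ and
\[
W\cap\Psi'X'\subset(\Psi'X')^\Delta=\Psi'(N_\Delta X')=\Psi X .
\]
The claims follow on taking kernels and cokernels.
\end{proof}

\subsection{The residue matrix}

Let $\cR$ be the set of conjugacy classes of real elements of odd order. For an $\cO[F]$-module $N$ of finite length, let $\tau_N:\cR\to k$ be its Brauer character modulo $2$. This is the sum of the trace functions of the composition factors of $N$.

The trace functions of all simple $k[F]$-modules form a basis of the $k$-valued functions on the classes of odd order. Duality permutes this basis and corresponds to inversion of classes. Passing to the Tate cohomology of this involution, we see that the $\tau_\vphi$ with $\vphi\in\Phi$ form a basis of the ring $k^\cR$ of functions on $\cR$. The composition factors of $M^\#/M$ which are not self-dual come in dual pairs, and these cancel on $\cR$. So
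\[
\tau_{M^\#/M}=\sum_{\vphi\in\Phi}\partial_\vphi(b)\,\tau_\vphi .
\]

For a real element $g\neq1$ of odd order, let $C^*(g)$ be the group of elements which conjugate $g$ to $g^{\pm1}$. Let $P_g$ be a Sylow 2-subgroup of $C^*(g)$, and put $H_g:=\langle g\rangle\rtimes P_g$.

\begin{lem}\label{Lem_Induced}
Suppose given, for each character $\theta:\langle g\rangle\to\cO^\times$, an $\cO[H_g]$-lattice $\rho_\theta$ whose restriction to $\langle g\rangle$ is $\theta\oplus\theta^{-1}$. Then the characteristic function in $k^\cR$ of the class of $g$ is a $k$-linear combination of the reductions of the characters of the $\Ind_{H_g}^F\rho_\theta$.
\end{lem}

\begin{proof}
The elements of odd order in $H_g$ lie in $\langle g\rangle$. There the class function $\sum_\theta\theta(g)^{-1}\rho_\theta$ equals $|\langle g\rangle|$ at $g^{\pm1}$ and vanishes elsewhere. So on elements of odd order, the induced function is supported on the class of $g$. Its value there is the odd number $|\langle g\rangle|\cdot[C^*(g):H_g]$.
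\end{proof}

\begin{prop}\label{Prop_Rank}
The kernel of $\partial^*:\F_2[\Phi]\to\F_2[B_\eps]$ is zero for $\eps=1$, and has dimension $r(F)$ for $\eps=-1$.
\end{prop}

\begin{proof}
Let $I_\eps\subset k^\cR$ be the span of the functions $\tau_{M^\#/M}$, over all $\eps$-symmetric pairs $(V,b)$. Each pair is an orthogonal sum of simple pairs and hyperbolic pairs, and the hyperbolic ones have residue zero. So $\dim\Ker\partial^*$ is the codimension of $I_\eps$.

The reductions of the characters of unimodular symmetric $\cO[F]$-lattices span $k^\cR$. For the class of $g\neq1$, apply Lemma \ref{Lem_Induced} to the lattices $\rho_\theta=\cO^2$ with the hyperbolic symmetric form. Here an element of $P_g$ acts trivially if it centralizes $g$, and swaps the basis vectors otherwise. For the identity class, use the permutation lattice on the cosets of a Sylow 2-subgroup.

Tensoring $M$ with a unimodular symmetric lattice $M'$ replaces $M^\#/M$ by $(M^\#/M)\otimes M'$. It follows that $I_\eps$ is an ideal of $k^\cR$. So its codimension is the number of its common zeros. For $\eps=-1$ this number is $r(F)$, by definition. For $\eps=1$, the trivial module with the form $\langle2\rangle$ shows that $1\in I_1$.
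\end{proof}

To evaluate $\tau_{M^\#/M}$ at $g$, decompose into eigenspaces for the characters $\theta$ of $\langle g\rangle$:
\begin{equation}\label{Eq_Eigen}
\tau_{M^\#/M}(g)=\sum_\theta\ell_\theta\,\theta(g),\qquad\ell_\theta:=\operatorname{length}(M^\#_\theta/M_\theta).
\end{equation}
The form $b$ pairs $V_\theta$ with $V_{\theta^{-1}}$. So if $s\in F$ inverts $g$, then $\ell_\theta$ is the valuation of the determinant of the form $b(v,ws)$ on $M_\theta$. If $b$ is alternating then $\ell_1$ is even, because the determinant of $b$ on $M_1$ is a square.

\begin{lem}\label{Lem_Small}
Let $(V,b)\in B_{-1}$, and suppose that $E=E_V$ has nontrivial involution with $\delta=2$. If $\partial b\neq0$, then $F$ has a quaternionic character.
\end{lem}

\begin{proof}
Take $M$ to be an $\cO_E$-lattice. By \eqref{Eq_Eigen}, there are a real $g$ of odd order and a character $\theta\neq1$ with $\ell_\theta$ odd. Let $P_0$ be the centralizer of $g$ in $P_g$, and choose $s\in P_g\setminus P_0$.

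Write $b=\Tr_{E/K}h$. The form $h_1:=(\pi-\ol\pi)h$ is hermitian; we take it to be linear in the first variable. Consider the sesquilinear form $\beta(v,w):=h_1(v,ws)$ on $V_\theta$, and let $d\in E^\times$ be its determinant. Both $\delta$ and $v(\kD)$ are even, so $v(d)\equiv\ell_\theta$ is odd. Now $\ol u/u\equiv1\pmod{\pi^2}$ for units $u$, while $v(\ol\pi/\pi-1)=1$. Hence $v(\ol d/d-1)=1$.

Let $\mu$ be the cyclic group of roots of unity of 2-power order in $E$. Let $\lambda:P_0\to\mu$ be the determinant over $E$ of the action on $V_\theta$. For $y\in P_0$ we have
\[
\beta(vy,wsys^{-1})=\beta(v,w),\qquad\ol{\beta(w,v)}=\beta(vs^2,w).
\]
Taking determinants gives $\lambda(y)\ol{\lambda(sys^{-1})}=1$ and $\lambda(s^2)=\ol d/d$. By the first equation, the composite $P_0\to\mu/\mu^2=\{\pm1\}$ is invariant under conjugation by $P_g$. By the second it is nontrivial on $s^2$, since $v(\eta^2-1)\geq2$ for all $\eta\in\mu$. So its kernel is normal in $P_g$, and the quotient is cyclic of order four, generated by $s$.

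Through this quotient we can define representations $\rho_\theta:H_g\to SL_2(\cO)$ by
\[
g\mapsto\begin{pmatrix}\theta(g)&0\\0&\theta(g)^{-1}\end{pmatrix},\qquad s\mapsto\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
where now $\theta$ is arbitrary. The induced representations are symplectic. By Lemma \ref{Lem_Induced}, one of their characters has a unit value at $g$. If $F$ had no quaternionic character, then the character of every symplectic representation would have the form $\chi+\ol\chi$. Its value at the real element $g$ would be $2\chi(g)$, a contradiction.
\end{proof}

\subsection{The calculation}

\begin{proof}[Proof of Theorem \ref{Thm_Calculation}(0) and (2)]
Let $n$ be even and put $Y:=\Ker\partial^*$. By Theorems \ref{Thm_Sequence} and \ref{Thm_Matrix} and Lemma \ref{Lem_Descent}, the Arf invariants identify
\[
NL_n(\Z[F])=(Y\otimes\AS(k))^\Delta=\bigoplus_{d\text{ odd}}(Y\otimes k)^\Delta x^d .
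\]
For $m$ odd, $V_m$ acts by $x^d\mapsto x^{md}$. The $\F_2[\Delta]$-module $Y\otimes k$ is free of rank $\dim Y$, so $(Y\otimes k)^\Delta$ has dimension $\dim Y$. Proposition \ref{Prop_Rank} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Calculation}(1)]
Put $B:=B_{-1}$ and $W':=NW_2(K[F])=\bigoplus_VNW_0(E_V)$. Let
\[
C:=NL_1(\Z[F]),\qquad C':=NL_1(\cO[F])=W'/t(\Img\partial^*\otimes\AS(k)).
\]
Lemma \ref{Lem_Descent} gives $N_\Delta C'\subset C\subset C'$. If there is no skew character, then $W'=0$ and $C=0$. So assume that $B$ is nonempty.

\emph{Step 1: the group $2W'$.} Call a simple module $V$ \emph{special} if it belongs to a quaternionic character and $\sqrt{-1}\notin E_V$. By Proposition \ref{Prop_Invariants}, the summands of $W'$ with $V$ not special are killed by $2$.

Let $V$ be special. The field $E_V(\sqrt{-1})$ lies between $K(\zeta_4)$ and some $K(\zeta_{2^m})$, so it equals $K(\zeta)$ for a root of unity $\zeta$ of 2-power order. Its nontrivial automorphism over $E_V$ is $\zeta\mapsto\zeta^i$, with $i\equiv3\pmod4$. Using the uniformizer $1-\zeta$, we find $\delta=v(\zeta^{i-1}-1)=2$. So Lemma \ref{Lem_tj}(3) applies, and
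\[
2W'=t(Z\otimes\AS(k)).
\]
Here $Z\subset\F_2[B]$ is spanned by the sums $b_V+b_V'$ of the two elements of $B$ belonging to a special $V$. In particular $4W'=0$.

\emph{Step 2: the group $2C$.} By Step 1,
\[
2C'\cong\big((Z+\Img\partial^*)/\Img\partial^*\big)\otimes\AS(k).
\]
If $Z\subset\Img\partial^*$, then $2C=0$. Otherwise $2C$ contains the infinite group $N_\Delta(2C')$. The second case holds exactly when some $b_V+b'_V$ pairs nontrivially with an element of $\Ker\partial$.

An element of $\F_2[B]$ determines an orthogonal sum of simple symplectic modules. Its pairing with $b_V+b_V'$ is the parity of the multiplicity of $V$ in that sum. Conversely, any symplectic module determines an element of $\F_2[B]$ with the same residue and the same parities, by discarding hyperbolic summands. By Lemma \ref{Lem_Residue}, the second case is therefore equivalent to $(*)$.

\emph{Step 3: the group $C[2]/2C$ is infinite,} where $C[2]$ is the subgroup killed by $2$. Call a module $V$ occurring in $B$ \emph{small} if $E_V$ has nontrivial involution and $\delta=2$.

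Suppose first that all of these modules are small. Then $F$ has no quaternionic character, so $\partial=0$ by Lemma \ref{Lem_Small}. By Lemma \ref{Lem_tj}(2), $C'=W'\cong\F_2[B]\otimes\AS(k)$. Hence $C$ is infinite and killed by $2$.

Now suppose that some $V$ is not small. For such a $V$, write $E=E_V$ and $\km_V:=\km_{E_0}$. Define a homomorphism
\[
\kappa_V:NW_0(E)\longrightarrow R_V:=\bigoplus_{d\text{ odd}}(\km_V/\km_V^2)\,x^d
\]
by taking the terms of odd degree in $\disc z-1$. We check that this is well defined. If $E=E_0$, the squares in $U_E$ are congruent to $1$ modulo $\km_V^2$. If $\delta\geq3$, then $\Tr\km_E\subset\km_V^2$. So the norm of $1+\pi y$ is congruent to $1+\pi\ol\pi\,y\ol y$, and the reduction of $y\ol y$ is a square in $k[x]$. In both cases the norms contribute no terms of odd degree.

By Lemma \ref{Lem_tj}(1) and (2), $\kappa_V$ kills the image of $t$. Moreover, $\kappa_V$ maps the elements killed by $2$ onto $R_V$. If $V$ is not special, this is clear from the forms $\pf u$. If $V$ is special, apply Lemma \ref{Lem_tj}(2) to $E(\sqrt{-1})/E$. It shows that $u:=1+c(y+y^2)$ is a norm for each $y\in x\cO_E[x]$, where $c$ is a uniformizer of $E$. So $2\pf u=0$, and $\kappa_V\pf u$ is the odd part of $cy$.

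Together the $\kappa_V$ give a $\Delta$-equivariant map $\kappa:C'\to R:=\bigoplus_VR_V$, summed over the modules which are not small. It is onto even when restricted to $C'[2]$. The target is an infinite-dimensional $k$-space with a semilinear action of $\Delta$, so $N_\Delta R$ is infinite. Since $\kappa(C[2])\supset N_\Delta R$ and $\kappa(2C)=0$, the claim follows.

Finally, $C$ is countable, being a subgroup of an $L$-group of a countable ring, and $4C=0$. So it is a direct sum of $\dim2C$ copies of $\Z/4$ and $\dim C[2]/2C$ copies of $\Z/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Calculation}(3)]
The group is countable, and it is killed by $4$, by \cite{Fa} or by the argument of Step 1. It has $\UNil_3(\Z)\cong(\Z/4)^\infty\oplus(\Z/2)^\infty$ \cite{BR,CD} as a direct summand.
\end{proof}

\section{On 2-groups and further examples}\label{Sec_Examples}

When the Sylow 2-subgroup is normal, the exact sequence splits into one piece for each 2-adic representation.

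\begin{prop}\label{Prop_Split}
Let $F$ have a normal Sylow 2-subgroup $S$, and write $\Q_2[F]=\Q_2\times A'$, where the first factor is the trivial representation. Then, for all $n\in\Z$,
\[
\UNil_n(\Z[F])\cong\UNil_n(\Z)\oplus NW_{n+1}(A').
\]
\end{prop}

\begin{proof}
The group $F/S$ has odd order, so it has no real element except $1$. Hence $\cR$ has one element, and $\Phi$ consists of the trivial module. By Lemma \ref{Lem_FiniteField}, the augmentation is an isomorphism on the second term of Theorem \ref{Thm_Sequence}. Now split off the sequence of the trivial group, and recall that $NW_*$ vanishes in odd dimensions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor_TwoGroups}]
The even case is contained in Proposition \ref{Prop_Split}. The characters of $P$ take values in fields generated by roots of unity of 2-power order. So an irreducible character is skew exactly when its indicator is not $+1$. If $\chi$ is quaternionic, then $K(\chi)$ is fixed by the automorphism that inverts those roots of unity, so $\sqrt{-1}\notin K(\chi)$. An invariant alternating form on the corresponding simple module has residue zero, by \eqref{Eq_Eigen} with $g=1$. By Lemma \ref{Lem_Residue}, condition $(*)$ holds. Now apply Theorem \ref{Thm_Calculation}(1).
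\end{proof}

\begin{exmp}
The $\UNil$-groups of the rings $\Z[\zeta_{2^e}]$ with complex conjugation, for $e\geq2$, were left undetermined in \cite[\S6]{Kh1}. Here we may take $K=\Q_2$, and $\delta=2$. For either sign, $B_\eps$ has one element. Its residue is $v(\kD)\equiv0\pmod 2$, so $\Psi=0$. Theorem \ref{Thm_Sequence} and Lemma \ref{Lem_tj}(2) give
\[
\UNil_n(\Z[\zeta_{2^e}])\cong\AS(\F_2)\qquad\text{for all }n\in\Z .
\]
\end{exmp}

\begin{exmp}
Suppose that an element $g$ of odd order is \textbf{strongly real}, that is, inverted by some $s$ with $s^2=1$. If $b$ is alternating, then so is the form $b(v,ws)$ on each $M_\theta$. So all the $\ell_\theta$ in \eqref{Eq_Eigen} are even, and $g$ is counted by $r(F)$. Hence $r(F)$ lies between the number of strongly real classes of odd order and the number of real classes of odd order. (The first of these numbers also counts the quadratic principal indecomposable modules; see \cite{GM}.) For the symmetric group of degree $m$, it follows that $r$ is the number of partitions of $m$ into odd parts. Moreover $\UNil_0=\UNil_1=0$ for these groups.
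\end{exmp}

\begin{exmp}
The lattice in condition $(*)$ cannot be dispensed with. Let $F=C_3\rtimes P$, where $P$ is semidihedral of order $16$ and acts with dihedral kernel $P_0$ of order $8$. There is an $s\in P\setminus P_0$ whose square is the central involution. On the standard two-dimensional representation of $P_0$, conjugation by $s$ is realized by the matrix $T=\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$.

Let $V$ be induced from the product of that representation with a character $\theta\ne1$ of $C_3$. It is irreducible, with a rational character $\chi$. If $b$ is a nonzero invariant form on $V$, then $b(v,ws)$ has Gram matrix a multiple of $T$ on $V_\theta$. Since $T$ is symmetric and $s^2$ acts by $-1$, the form $b$ is alternating. Since $\det T=-2$, the length $\ell_\theta$ is odd for every choice of $b$.

The other irreducible characters which are nontrivial on $C_3$ have degree two and values in $K$, and the real ones are dihedral. So none of them is skew. Consequently the residue of any symplectic module, at the two-dimensional simple $k[F]$-module, is the parity of the multiplicity of $\chi$. As $P$ has no quaternionic character, $(*)$ fails. Thus $\UNil_1(\Z[F])\cong(\Z/2)^\infty$, although $F$ has a rational quaternionic character. Also $r(F)=1$, although $F$ has two real classes of odd order.
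\end{exmp}

\begin{rem}
For an order in a quaternion algebra with its standard involution, Theorem \ref{Thm_Sequence} and Propositions \ref{Prop_Unramified} and \ref{Prop_Invariants}(1) give $NL_3=0$. This is incompatible with the last proposition of \cite[\S7]{Kh1}, which asserts that $NL_*$ of the centre is a summand. The argument given there takes the diagonal map from a ring to its $2\times2$ matrices to induce the Morita isomorphism, whereas it induces multiplication by a form of rank two. The results quoted in (T4) do not depend on that section.
\end{rem}

\end{document}
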